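\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\p}[1]{\medskip\noindent\emph{#1}}

\title{Normal generation in mapping class groups is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides whether a mapping class normally generates the mapping class group of a closed surface of any fixed genus at least two. The same holds for braid groups on six or more strands. In genus at least three the problem remains undecidable for pseudo-Anosov mapping classes. We also show that each of these groups has a one-relator quotient containing every finitely presented group. The proofs transfer recent undecidability results for two-relator presentations to single mapping classes. Our main tool is a windmill theorem for spinning families in which some pairs of subgroups commute. Unlike the theory of composite rotating families, it requires no invariant coloring, and so it can detect proper normal subgroups that are invisible in finite quotients.
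\end{abstract}

\maketitle

\section{Introduction}

An element of a group is a \emph{normal generator} if its conjugates generate the group. The purpose of this paper is to show that the normal generators of a mapping class group cannot be recognized.

\subsection{Overview}
Let $S_g$ be the closed, orientable surface of genus $g$ and let $\Mod(S_g)$ be its mapping class group. The classical example of a normal generator is a Dehn twist about a nonseparating curve. Lanier--Margalit \cite{LM} found many others. For $g\geq 3$ these include all nontrivial periodic elements besides the hyperelliptic involutions, all pseudo-Anosov elements with stretch factor less than $\sqrt2$, and some pseudo-Anosov elements with arbitrarily large translation length on the curve graph. Their work answered a 1986 question of Long. Baik--Kim--Wu \cite{BKW} gave many reducible examples; see \cite{BK} for a survey.

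There are also many elements that fail to normally generate. Some are contained in a proper normal subgroup of finite index, such as a congruence subgroup. Others have free normal closure. The latter include suitable powers of pseudo-Anosov elements, by Dahmani--Guirardel--Osin \cite{DGO}, and random elements, by Maher--Tiozzo \cite{MT}.

One would like a test that applies to every mapping class. Lanier--Margalit gave a necessary and sufficient condition: a mapping class is a normal generator exactly when a certain infinite graph of curves is connected. This leaves open whether the property can be checked by a finite computation. Our main result says that it cannot.

Undecidability is familiar for finitely generated \emph{subgroups} of $\Mod(S_g)$, since Mihailova's subgroups of $F_2\times F_2$ \cite{Mih} have unsolvable membership problem. Those examples use one generator for each relator of a presentation. In our problem the input is a single element.

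\subsection{Statement of the main result}
We write $B_n$ for the braid group on $n$ strands, regarded as the mapping class group of a disk $D_n$ with $n$ marked points. The normal closure of a set $X$ in a group $G$ is written $\ncl{X}_G$. Elements are given to algorithms as words in a fixed finite generating set.

\begin{theorem}\label{thm:main}
Let $G$ be $\Mod(S_g)$ with $g\geq2$ or $B_n$ with $n\geq 6$. There is no algorithm that decides, given $f\in G$, whether $\ncl{f}_G=G$. There is also none that decides whether $\ncl{f}_G$ has finite index. If $G=\Mod(S_g)$ with $g\geq3$, then both statements remain true when the input is restricted to pseudo-Anosov elements.
\end{theorem}

\p{Two-relator groups.} The source of the undecidability is the following recent theorem, which we use only through its statement. The first part resolves a problem of Magnus.

\begin{theorem}[\cite{Two}]\label{thm:two}\leavevmode
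\begin{enumerate}
\item There is no algorithm that decides whether a presentation $\langle x,y\mid r,s\rangle$ defines the trivial group.
\item There is a group $\langle x,y\mid r,s\rangle$ into which every finitely presented group embeds.
\end{enumerate}
\end{theorem}

\p{Blocks.} By a \emph{block} we mean the isotopy class of a one-holed torus in $S_g$, or of a disk with three marked points in $D_n$. In the cases of Theorem~\ref{thm:main}, the group $G$ acts transitively on blocks, and there exist two disjoint blocks. The elements of $G$ supported in a block $Y$ form a subgroup $\Mod(Y)\cong B_3$. Its standard generators $\sigma_1$ and $\sigma_2$ are Dehn twists or half-twists; see \cite{FM}. We fix a block $Y_1$ and identify $B_3$ with $\Mod(Y_1)$. The \emph{degree} is the homomorphism $B_3\to\Z$ sending each $\sigma_i$ to $1$.

The next theorem transports presentations into $G$. Throughout, $F$ is the free group on $x$ and $y$.

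\begin{theorem}\label{thm:embed}
Let $G$ be as in Theorem~\ref{thm:main}. There is a homomorphism $\varphi\colon F\to B_3\leqslant G$ with the following properties:
\begin{enumerate}
\item the elements $\varphi(x)$ and $\varphi(y)$ have degrees $1$ and $0$, and together they normally generate $B_3$, and
\item if $M$ is a normal subgroup of $F$ containing neither $x$ nor $y$, then $N=\ncl{\varphi(M)}_G$ has infinite index in $G$ and $\varphi^{-1}(N)=M$.
\end{enumerate}
\end{theorem}

To deduce Theorem~\ref{thm:main}, we place $\varphi(r)$ and $\varphi(s)$ on two disjoint blocks and take their product. Because the blocks are disjoint, commutators separate the two factors. Because the blocks are equivalent under $G$, both factors give relations in the same copy of $B_3$.

\subsection{Application: one-relator quotients}
The same construction shows how complicated the normal closure of one mapping class can be.

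\begin{theorem}\label{thm:universal}
Let $G$ be as in Theorem~\ref{thm:main}. There is an $f\in G$ so that every finitely presented group embeds in $G/\ncl{f}_G$. In particular, membership in $\ncl{f}_G$ is undecidable. If $G=\Mod(S_g)$ with $g\geq3$, then $f$ can be taken to be pseudo-Anosov.
\end{theorem}

Clay--Mangahas--Margalit \cite{CMM} found a pair of pseudo-Anosov elements whose normal closure is proper and lies in no proper level $m$ congruence subgroup. They also record an argument of Minasyan that gives a proper normal subgroup mapping onto every finite quotient. Theorem~\ref{thm:main} implies that a single element can do this.

\begin{corollary}\label{cor:finite}
For $g\geq3$ there is a pseudo-Anosov element that normally generates every finite quotient of $\Mod(S_g)$ but does not normally generate $\Mod(S_g)$.
\end{corollary}

\subsection{Which surfaces?}
We need one block for each of the two relators. Our argument therefore says nothing about the torus, or about $B_3$, $B_4$, and $B_5$. The pseudo-Anosov statements use a third block, and we do not prove them in genus two.

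\subsection{Spinning families with disjointness}\label{sec:defs}
We now state the technical theorem behind Theorem~\ref{thm:embed}. The following definition is a variant of the projection axioms of Bestvina--Bromberg--Fujiwara \cite{BBF}.

Let $G$ be any group, let $A$ be a symmetric generating set containing the identity, and let $\theta>0$. Let $\Y$ be a $G$--set with an invariant, symmetric, irreflexive relation, called \emph{disjointness}. Two distinct elements of $\Y$ that are not disjoint are said to \emph{overlap}. A \emph{projection system} assigns to each $Y\in\Y$ a pseudometric $d_Y$ on the set
\[
G\sqcup\{Z\in\Y\mid Z\text{ overlaps }Y\}
\]
so that the following conditions hold.
\begin{itemize}
\item \emph{Invariance:} $d_{hY}(hp,hq)=d_Y(p,q)$ for $h\in G$.
\item \emph{Lipschitz condition:} $d_Y(p,pa)\leq\theta$ for $p\in G$ and $a\in A$.
\item \emph{Behrstock inequality:} $\min\{d_Y(Z,p),d_Z(Y,p)\}\leq\theta$ if $Y$ overlaps $Z$ and $p\in G$.
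\end{itemize}
An \emph{$L$--spinning family} assigns to each $Y\in\Y$ a subgroup $\Gamma_Y$ of its stabilizer, subject to three further conditions.
\begin{itemize}
\item \emph{Equivariance:} $h\Gamma_Yh^{-1}=\Gamma_{hY}$ for $h\in G$.
\item \emph{Commutation:} if $Y$ and $Z$ are disjoint, then $\Gamma_Y$ commutes with $\Gamma_Z$, and $d_Y(p,\gamma p)=0$ for all $p\in G$ and $\gamma\in\Gamma_Z$.
\item \emph{Spinning:} $d_Y(p,\gamma p)\geq L$ for all $p\in G$ and all nontrivial $\gamma\in\Gamma_Y$.
\end{itemize}

\begin{theorem}\label{thm:spin}
Let $\{\Gamma_Y\}$ be an $L$--spinning family with $L>14\theta$. Every element of the subgroup generated by the $\Gamma_Y$ is a product $\gamma_1\cdots\gamma_n$, where $\gamma_j\in\Gamma_{R_j}$ for some $R_j\in\Y$ and
\[
d_{R_j}(1,\gamma_j\cdots\gamma_n)\geq L-12\theta\qquad\text{for }1\leq j\leq n.
\]
\end{theorem}

\p{Earlier windmill theorems.} Windmills were developed by Dahmani--Guirardel--Osin \cite{DGO}. Spinning families were introduced by Clay--Mangahas--Margalit \cite{CMM} for systems in which any two elements overlap. Our proof uses their scheme of alternately thickening a windmill and rotating it, together with their notion of pivot points.

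Dahmani \cite{Dah} allowed commuting subgroups in his theory of composite rotating families. Statements similar to Theorem~\ref{thm:spin} appear there and in the work of Dahmani--Hagen--Sisto \cite{DHS}. That theory assumes that each $\Gamma_Y$ acts properly with respect to $d_Y$. It also uses a finite coloring of $\Y$, preserved by the $\Gamma_Y$, in which disjoint elements have different colors. We can assume neither. The coloring is the more serious obstacle: it confines the normal closure to a proper subgroup of finite index, and membership in such a subgroup is decidable.

\subsection{Outline of the paper}
We prove Theorem~\ref{thm:spin} in Section~\ref{sec:windmill}. In Section~\ref{sec:blocks} we apply it to normal subgroups of $B_3$ whose nontrivial elements have large displacement on the Farey graph. In Section~\ref{sec:sc} we build such subgroups by small cancellation and prove Theorem~\ref{thm:embed}. Section~\ref{sec:encode} explains how one mapping class can carry two relations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and the applications in Section~\ref{sec:apps}.

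\section{Proof of the main technical theorem}\label{sec:windmill}

In this section we prove Theorem~\ref{thm:spin}. We first study the effect of rotating a subset of $G$ about a family of elements of $\Y$, and then we iterate.

Fix an $L$--spinning family with $L>14\theta$. For $V\subseteq G$ let $\diam_Y V$ denote its diameter with respect to $d_Y$. We write $d_Y(p,V)\leq c$ to mean that $d_Y(p,v)\leq c$ for some $v\in V$.

\subsection{Reduced words and pivot points}\label{sec:step}
Suppose that $V\subseteq G$ and $\cR\subseteq\Y$ satisfy
\begin{equation}\label{eq:range}
2\theta<\diam_R V\leq 8\theta\qquad\text{for all }R\in\cR.
\end{equation}
If $Y$ overlaps $R\in\cR$, then some $v\in V$ has $d_R(Y,v)>\theta$. The Behrstock inequality thus gives
\begin{equation}\label{eq:near}
d_Y(R,V)\leq\theta\qquad\text{whenever $Y$ overlaps $R\in\cR$.}
\end{equation}

Let $K$ be the group generated by the $\Gamma_R$ with $R\in\cR$. A \emph{word} is a product $\gamma_1\cdots\gamma_n$, together with elements $R_j\in\cR$ so that $\gamma_j\in\Gamma_{R_j}\setminus\{1\}$. It is \emph{reduced} if there are no $i<j$ so that $R_i=R_j$ and $R_l$ is disjoint from $R_i$ for all $i<l<j$. By the commutation condition, a shortest word for an element of $K$ is reduced. Subwords and inverses of reduced words are reduced.

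The first lemma is a ping-pong argument of the kind used for right-angled Artin groups in \cite{CLM,Kob}.

\begin{lemma}\label{lem:pingpong}
If $\gamma_0\gamma_1\cdots\gamma_n$ is reduced and $v\in V$, then $d_{R_0}(\gamma_1\cdots\gamma_nv,V)\leq2\theta$.
\end{lemma}

\begin{proof}
We induct on $n$. If $R_1,\dots,R_n$ are all disjoint from $R_0$, in particular if $n=0$, then $d_{R_0}(\gamma_1\cdots\gamma_nv,v)=0$. Otherwise let $i\geq1$ be the first index with $R_i$ not disjoint from $R_0$. Since the word is reduced, $R_i$ overlaps $R_0$.

Let $p=\gamma_{i+1}\cdots\gamma_nv$. By induction $d_{R_i}(p,V)\leq2\theta$, and by \eqref{eq:near} we have $d_{R_i}(R_0,V)\leq\theta$. So $d_{R_i}(R_0,p)\leq11\theta$ by \eqref{eq:range}. The spinning condition gives
\[
d_{R_i}(R_0,\gamma_ip)\geq L-11\theta>\theta,
\]
and hence $d_{R_0}(R_i,\gamma_ip)\leq\theta$. By \eqref{eq:near} again, $d_{R_0}(\gamma_ip,V)\leq2\theta$. Finally, $d_{R_0}(\gamma_ip,\gamma_1\cdots\gamma_ip)=0$, because $R_1,\dots,R_{i-1}$ are disjoint from $R_0$.
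\end{proof}

For a reduced word $k=\gamma_1\cdots\gamma_n$ we set $k_0=1$ and $k_j=\gamma_1\cdots\gamma_j$. The \emph{pivot points} of the word are
\[
P_j=k_{j-1}R_j=k_jR_j,\qquad 1\leq j\leq n.
\]

\begin{lemma}\label{lem:pivot}
If $k=\gamma_1\cdots\gamma_n$ is reduced and $v,w\in V$, then $d_{P_j}(v,kw)\geq L-12\theta$ for all $j$.
\end{lemma}

\begin{proof}
Let $p=\gamma_{j-1}^{-1}\cdots\gamma_1^{-1}v$ and $q=\gamma_{j+1}\cdots\gamma_nw$. Lemma~\ref{lem:pingpong} and \eqref{eq:range} give $d_{R_j}(p,q)\leq12\theta$. Therefore
\[
d_{P_j}(v,kw)=d_{R_j}(p,\gamma_jq)\geq d_{R_j}(q,\gamma_jq)-12\theta\geq L-12\theta. \qedhere
\]
\end{proof}

The next lemma bounds the projections of the rotated set $KV$ to the remaining elements of $\Y$.

\begin{lemma}\label{lem:convex}
Suppose that $Y\in\Y$ satisfies $\diam_Y(kV)\leq2\theta$ for all $k\in K$. Then $\diam_Y(KV)\leq6\theta$.
\end{lemma}

\begin{proof}
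The hypothesis is shared by all $K$--translates of $Y$. It thus suffices to bound $d_Y(v,kw)$ for $v,w\in V$ and a reduced word $k=\gamma_1\cdots\gamma_n$. Since $\diam_{P_j}(k_jV)>2\theta$, no pivot point is equal to $Y$. This leaves two possibilities for each $j$.

If $P_j$ is disjoint from $Y$, then since $k_jk_{j-1}^{-1}$ lies in $\Gamma_{P_j}$ we have
\begin{equation}\label{eq:same}
d_Y(k_{j-1}p,k_jp)=0\qquad\text{for all }p\in G.
\end{equation}
If $P_j$ overlaps $Y$, then translating \eqref{eq:near} by $k_{j-1}$ and by $k_j$ gives
\begin{equation}\label{eq:both}
d_Y(P_j,k_{j-1}V)\leq\theta\quad\text{and}\quad d_Y(P_j,k_jV)\leq\theta.
\end{equation}
Moreover $d_{P_j}(v,kw)>2\theta$ by Lemma~\ref{lem:pivot}, so one of $d_{P_j}(Y,v)$ and $d_{P_j}(Y,kw)$ exceeds $\theta$. Hence in this case
\begin{equation}\label{eq:either}
d_Y(P_j,v)\leq\theta\quad\text{or}\quad d_Y(P_j,kw)\leq\theta.
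\end{equation}

Let $i$ be the largest index so that $P_i$ overlaps $Y$ and $d_Y(P_i,v)\leq\theta$, with $i=0$ if there is none. Let $l$ be the smallest index greater than $i$ so that $P_l$ overlaps $Y$, with $l=n+1$ if there is none. By \eqref{eq:both} and \eqref{eq:either} we have
\[
d_Y(v,k_iV)\leq2\theta\quad\text{and}\quad d_Y(kw,k_{l-1}V)\leq2\theta;
\]
these are trivial when $i=0$ and when $l=n+1$, respectively. The pivot points $P_j$ with $i<j<l$ are disjoint from $Y$, and so $d_Y(kw,k_iV)\leq2\theta$ by \eqref{eq:same}. As $\diam_Y(k_iV)\leq2\theta$, the lemma follows.
\end{proof}

\subsection{The windmill}

\begin{proof}[Proof of Theorem~\ref{thm:spin}]
We construct increasing sequences of sets $W_i\subseteq G$ and $\cX_i\subseteq\Y$. Writing $H_i$ for the group generated by the $\Gamma_Y$ with $Y\in\cX_i$, we require the following.
\begin{itemize}
\item[(A)] The sets $W_i$ and $\cX_i$ are $H_i$--invariant, and $W_i$ contains $A^i$.
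\item[(B)] If $Y\notin\cX_i$, then $\diam_YW_i\leq6\theta$.
\item[(C)] Every element of $H_i$ has a factorization as in the theorem.
\end{itemize}
We start with $W_0=\{1\}$ and $\cX_0=\emptyset$. Given $W_i$ and $\cX_i$, we define
\[
V=W_iA\quad\text{and}\quad\cR=\{Y\in\Y\setminus\cX_i\mid\diam_YV>2\theta\}.
\]
By (B) and the Lipschitz condition, \eqref{eq:range} holds. With $K$ as in Section~\ref{sec:step}, we set
\[
W_{i+1}=KV\quad\text{and}\quad\cX_{i+1}=K(\cX_i\cup\cR).
\]

\p{Proof of (A).} The sets $V$ and $\cR$ are $H_i$--invariant, so $H_i$ normalizes $K$. By equivariance $H_{i+1}=KH_i$. This group preserves $W_{i+1}$ and $\cX_{i+1}$, and $V$ contains $A^{i+1}$.

\p{Proof of (B).} Let $Y\notin\cX_{i+1}$. For each $k\in K$, the element $k^{-1}Y$ lies in neither $\cX_i$ nor $\cR$, and so $\diam_Y(kV)\leq2\theta$. Now apply Lemma~\ref{lem:convex}.

\p{Proof of (C).} An element of $H_{i+1}$ has the form $\gamma_1\cdots\gamma_nh$, where $\gamma_1\cdots\gamma_n$ is reduced and $h\in H_i$. Both $1$ and $h$ lie in $W_i\subseteq V$. The first pivot point of $\gamma_j\cdots\gamma_n$ is $R_j$, so Lemma~\ref{lem:pivot} gives
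\[
d_{R_j}(1,\gamma_j\cdots\gamma_nh)\geq L-12\theta.
\]
We obtain the desired factorization by appending the one for $h$.

\medskip
It remains to see that every $\Gamma_Y$ is contained in some $H_i$. Let $\gamma\in\Gamma_Y$ be nontrivial. By (A) there is an $i$ with $1,\gamma\in W_i$. Then $\diam_YW_i\geq L>6\theta$, and so $Y\in\cX_i$ by (B).
\end{proof}

\section{Spinning families from blocks}\label{sec:blocks}

From now on $G$ is as in Theorem~\ref{thm:main} and $S$ is the corresponding surface. In this section we put a projection system on the set $\Y$ of blocks and apply Theorem~\ref{thm:spin} to it.

\p{The projection system.} A block cannot contain a different block. So two distinct blocks either have disjoint representatives or have boundaries that intersect essentially. These are our notions of disjointness and overlapping. The curve graph $\C(Y)$ of a block $Y$ is the Farey graph, and $\Mod(Y)$ acts on it through its central quotient $\PSL_2(\Z)$.

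Let $\pi_Y$ denote the subsurface projection of Masur--Minsky \cite{MM}. Fix a finite set of curves $\mu$ that fills $S$ and includes $\partial Y_1$, and fix a finite symmetric generating set $A$ for $G$ containing the identity. We set $\pi_Y(p)=\pi_Y(p\mu)$ for $p\in G$ and $\pi_Y(Z)=\pi_Y(\partial Z)$ for $Z\in\Y$. If $p$ and $q$ are curves, blocks, or elements of $G$ with nonempty projections, then $d_Y(p,q)$ denotes the Hausdorff distance between $\pi_Y(p)$ and $\pi_Y(q)$ in $\C(Y)$. We use the same notation when $Y$ is the complement of a block in $S_g$.

There is a constant $\theta>0$ for which the following standard facts hold.
\begin{itemize}
\item[(P1)] The image under $\pi_Y$ of a pair of disjoint curves has diameter at most $\theta$, as does that of $p\mu\cup pa\mu$ for $p\in G$ and $a\in A$ \cite[\S2]{MM}.
\item[(P2)] If $Y$ overlaps $Z$, then $\min\{d_Y(Z,p),d_Z(Y,p)\}\leq\theta$ whenever both terms are defined \cite{Beh,Man}.
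\item[(P3)] For curves $c$ and $c'$, only finitely many blocks $Y$ have $d_Y(c,c')>\theta$ \cite[Lemma~5.3]{BBF}.
\end{itemize}
By (P1) and (P2), the $d_Y$ form a projection system. We will use (P3) in Section~\ref{sec:encode}.

\p{Deep subgroups.} We call a normal subgroup $\Gamma$ of $B_3$ \emph{$L$--deep} if each nontrivial element of $\Gamma$ moves each vertex of the Farey graph a distance at least $L$.

\begin{proposition}\label{prop:extend}
If $\Gamma$ is a $16\theta$--deep normal subgroup of $B_3$, then $\ncl{\Gamma}_G\cap B_3=\Gamma$.
\end{proposition}

\begin{proof}
An element of the stabilizer of $Y_1$ is the product of an element supported in $Y_1$ and an element supported in its complement, and so it normalizes $\Gamma$. We may therefore define an equivariant family by $\Gamma_{hY_1}=h\Gamma h^{-1}$. These subgroups generate $\ncl{\Gamma}_G$. The commutation condition holds, since a mapping class supported off $Y$ commutes with $\Mod(Y)$ and acts trivially on $\C(Y)$. Each $\pi_Y(p)$ has diameter at most $\theta$, so the family is $15\theta$--spinning.

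We claim that $d_Y(1,h)\leq\theta$ whenever $h\in B_3$ and $Y\neq Y_1$. If $Y$ is disjoint from $Y_1$, this distance is zero. If $Y$ overlaps $Y_1$, then $\pi_Y(1)$ and $\pi_Y(h)$ both contain the nonempty set $\pi_Y(\partial Y_1)$, and the claim follows from (P1).

Now let $h\in\ncl{\Gamma}_G\cap B_3$, and write $h=\gamma_1\cdots\gamma_n$ as in Theorem~\ref{thm:spin}. If $n\geq1$, then $d_{R_1}(1,h)\geq3\theta$, and so $R_1=Y_1$ by the claim. Thus $\gamma_1\in\Gamma$ and $\gamma_2\cdots\gamma_n\in B_3$. Continuing in this way, we find that $h\in\Gamma$.
\end{proof}

\section{Proof of the embedding theorem}\label{sec:sc}

In this section we construct the homomorphism $\varphi$ and prove Theorem~\ref{thm:embed}. The method is small cancellation over a free product, as in Schupp's embedding theorems \cite{Sch}. The point is to choose one of the two words so that it collapses to $\sigma_1$ when the other is killed.

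\p{Small cancellation over amalgams.} Let $E$ be a free product of groups amalgamated over a common subgroup, with length measured in syllables. A set of relators is symmetrized by taking all weakly cyclically reduced conjugates of the relators and their inverses. A piece is a common left factor, in semi-reduced form, of two distinct elements of this set. The condition $C'(1/6)$ asks that every element of the set have length greater than $6$ and more than $6$ times the length of each piece that begins it. Under this condition \cite[Theorem~V.11.2]{LS} gives two conclusions. First, each factor of $E$ embeds in the quotient. Second, every nontrivial element of the normal closure of the relators has a reduced form that contains more than half of a cyclically reduced element of the symmetrized set.

\begin{proposition}\label{prop:sc}
For each $L>0$ there is a homomorphism $\varphi\colon F\to B_3$ that satisfies statement~(1) of Theorem~\ref{thm:embed} and has the following property. If $M$ is a normal subgroup of $F$ containing neither $x$ nor $y$, then $\Gamma=\ncl{\varphi(M)}_{B_3}$ is $L$--deep and $\varphi^{-1}(\Gamma)=M$.
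\end{proposition}

\begin{proof}
Let $\alpha=\sigma_1\sigma_2\sigma_1$ and $\beta=\sigma_1\sigma_2$. Then $B_3=\langle\alpha\rangle*_C\langle\beta\rangle$, where the center $C$ is generated by $\alpha^2=\beta^3$. Let $a$ and $b$ be the images of $\alpha$ and $\beta$ in $B_3/C\cong\Z/2*\Z/3$. The elements $\sigma_1$ and $\sigma_2^{-1}$ map to $b^{-1}a$ and $ba$.

Fix an integer $n\geq\max\{200,6L+3\}$ and let $m=4n+1$. For $1\leq t\leq m$, set $e_t=t$ if $t\equiv1,2\pmod4$ and $e_t=-t$ otherwise. The sum of the $e_t$ is $1$. We define $\varphi(x)=\xi$ and $\varphi(y)=\eta$, where
\[
\eta=(\sigma_1\sigma_2^{-1})(\sigma_1^2\sigma_2^{-2})\cdots(\sigma_1^n\sigma_2^{-n})
\quad\text{and}\quad
\xi=\sigma_1^{e_1}\eta\,\sigma_1^{e_2}\eta\cdots\eta\,\sigma_1^{e_m}.
\]
The degrees of $\xi$ and $\eta$ are $1$ and $0$. Killing $\eta$ makes $\xi$ equal to $\sigma_1$, which normally generates $B_3$. This proves statement~(1).

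Let $M$ be as in the proposition and let $Q=F/M$. We continue to write $x$ and $y$ for their images in $Q$, which are nontrivial. Consider the groups
\[
E=\langle\alpha\rangle*_C\langle\beta\rangle*_C(C\times Q)
\quad\text{and}\quad
\bar E=E/C=\langle a\rangle*\langle b\rangle*Q,
\]
and the following elements of $E$:
\[
\omega_1=y^{-1}\eta\quad\text{and}\quad\omega_2=x^{-1}\sigma_1^{e_1}y\,\sigma_1^{e_2}y\cdots y\,\sigma_1^{e_m}.
\]
Eliminating $x$ and $y$ gives an isomorphism $E/\ncl{\omega_1,\omega_2}_E\cong B_3/\Gamma$ that is the natural map on $B_3$ and is induced by $\varphi$ on $Q$. After we substitute $b^{-1}a$ for $\sigma_1$ and $ba$ for $\sigma_2^{-1}$, the images $\bar\omega_1,\bar\omega_2\in\bar E$ are cyclically reduced as written. Their lengths are $2n(n+1)+1$ and $m(m+2)$, both greater than $2n^2$.

\p{Step 1: Long subwords determine their positions.} Consider the four cyclic words $\bar\omega_1^{\pm1}$ and $\bar\omega_2^{\pm1}$. A \emph{run} is a maximal sequence of equal letters $b^{\pm1}$ in which consecutive terms are separated by just one letter $a$. Its \emph{size} is its number of terms. In cyclic order, the sizes of the runs of $\bar\omega_1$ and $\bar\omega_2$ are
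\[
1,1,2,2,\dots,n,n\qquad\text{and}\qquad1,2,\dots,m,
\]
and the order is reversed for the inverses. In $\bar\omega_2$ there is a letter from $Q$ between any two consecutive runs, while $\bar\omega_1$ has only one letter from $Q$.

Suppose that a subword of one of the cyclic words meets five consecutive runs. The middle three runs can be read off from the subword. The letters between them tell us whether the subword comes from $\bar\omega_1^{\pm1}$ or from $\bar\omega_2^{\pm1}$. In either of the two cyclic sequences above, three consecutive terms determine both their position and the direction of reading. Hence the subword occurs in only one of the four cyclic words, and in only one position.

Runs have size at most $m$, and at most three letters separate consecutive letters $b^{\pm1}$. The conclusion therefore applies to all subwords of length greater than $16m+3$.

\p{Step 2: The relators $\omega_1$ and $\omega_2$ satisfy $C'(1/6)$ over $E$.} Suppose that two elements $\omega$ and $\omega'$ of the symmetrized set have a common left factor of length greater than $16m+5$. Its image in $\bar E$, with first and last letters deleted, is a subword to which Step~1 applies. So $\omega$ and $\omega'$ are conjugates of the same $\omega_i^{\pm1}$. Their images in $\bar E$ have the same first letter and continue from the same position of the cyclic word, and so these images are equal. Thus $\omega'=\omega c$ with $c\in C$.

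The degree extends to a homomorphism on $E$ that vanishes on $Q$ and is injective on $C$. Since $\omega$ and $\omega'$ are conjugate, $c=1$. We conclude that every piece has length at most $16m+5=64n+21$. This is less than $2n^2/6$, because $n\geq200$.

It follows that $C\times Q$ embeds in $B_3/\Gamma$. In particular $\varphi^{-1}(\Gamma)=M$.

\p{Step 3: The subgroup $\Gamma$ is $L$--deep.} For $h\in B_3$, let $\nu(h)$ be the number of runs in the normal form of its image in $\langle a\rangle*\langle b\rangle$. The normal form of a product consists of a prefix of the first factor, at most one further letter, and a suffix of the second factor. Hence
\[
\nu(hh')\leq\nu(h)+\nu(h')+1.
\]

Let $\gamma\in\Gamma$ be nontrivial. By Step~2, its normal form in $\bar E$ contains more than half of one of the four cyclic words, except perhaps for the two end letters. This normal form has no letters from $Q$, and the subwords of $\bar\omega_2^{\pm1}$ without such letters have length at most $2m$. So it contains a subword of $\bar\eta^{\pm1}$ of length greater than $n^2$. The runs of $\bar\eta$ have size at most $n$, and therefore $\nu(\gamma)\geq n/3$.

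Let $v$ be the vertex of the Farey graph fixed by $\sigma_1$, and let $D$ be the distance from $v$ to $\gamma v$. The stabilizer of $v$ is $\langle\sigma_1\rangle C$, and the neighbors of $v$ are the vertices $\sigma_1^k\alpha v$. Thus, modulo $C$, we can write
\[
\gamma=\sigma_1^{k_0}(\alpha\sigma_1^{k_1})\cdots(\alpha\sigma_1^{k_D}).
\]
Each of these $D+1$ factors has at most one run, so $\nu(\gamma)\leq2D+1$. Our choice of $n$ gives $D\geq L$. Since $\Gamma$ is normal and $B_3$ acts transitively on the vertices, $\Gamma$ is $L$--deep.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Take $\varphi$ from Proposition~\ref{prop:sc} with $L=16\theta$. Given $M$, let $\Gamma=\ncl{\varphi(M)}_{B_3}$. By Proposition~\ref{prop:extend} we have $N\cap B_3=\Gamma$, and so $\varphi^{-1}(N)=M$. The powers of $\sigma_1$ fix a vertex of the Farey graph, so no nontrivial power lies in $\Gamma$. Hence $N$ has infinite index.
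\end{proof}

\section{Two relations from one}\label{sec:encode}

In this section we replace a pair of relators by a single mapping class. Let $u,v\in B_3$. We say that $f\in G$ \emph{encodes} the pair $(u,v)$ if
\begin{enumerate}
\item $f$ lies in $\ncl{u,v}_G$, and
\item in $G/\ncl{f}_G$, the images of $u$ and $v$ commute with the image of $B_3$.
\end{enumerate}
We first give a reducible encoding and then modify it to be pseudo-Anosov.

\subsection{The reducible case}
Fix a block $Y_2$ disjoint from $Y_1$ and an element $\tau\in G$ with $\tau Y_1=Y_2$. The next lemma is an instance of the commutator trick that underlies the criteria of \cite{LM}.

\begin{lemma}\label{lem:reducible}
The element $f_0=u\cdot\tau v\tau^{-1}$ encodes $(u,v)$. More generally, so does any $f\in\ncl{u,v}_G$ for which $f_0$ is central in $G/\ncl{f}_G$.
\end{lemma}

\begin{proof}
Let $h\in B_3$. Since $\Mod(Y_1)$ commutes with $\Mod(Y_2)$, we have
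\[
[f_0,h]=[u,h]\quad\text{and}\quad[f_0,\tau h\tau^{-1}]=\tau[v,h]\tau^{-1}.
\]
So $[u,h]$ and $[v,h]$ are trivial in any quotient of $G$ in which $f_0$ is central.
\end{proof}

\subsection{The pseudo-Anosov case}
We will multiply $f_0$ by an element with large translation length on another block. That such a product is pseudo-Anosov is in the spirit of Fathi's theorem for Dehn twists \cite{Fat}, and we verify it by the usual argument with the Behrstock inequality (compare \cite{CLM}). The block must be placed with some care if the product is to encode the same pair.

\begin{proposition}\label{prop:pA}
Let $G=\Mod(S_g)$ with $g\geq3$. There is an algorithm that takes elements $u,v\in B_3$, with $u$ not central, and returns a pseudo-Anosov element of $G$ that encodes $(u,v)$.
\end{proposition}

\begin{proof}
Let $f_0$ be as in Lemma~\ref{lem:reducible}. Let $\Gamma=\ncl{u,v}_{B_3}$, and for each block $Z$ let $\Gamma_Z\leqslant\Mod(Z)$ be the corresponding conjugate of $\Gamma$, as in the proof of Proposition~\ref{prop:extend}.

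\p{Step 1: A family of encodings.} Choose a block $Y_3$ disjoint from $Y_1$ and $Y_2$. Let $X$ be its complement, and fix $\psi\in G$ that is supported on $X$ and pseudo-Anosov there.

The Humphries generators of $G$ are the Dehn twists about a chain $c_1,\dots,c_{2g}$ and about one boundary component of a neighborhood of $c_1\cup c_2\cup c_3$ \cite[Chapter~4]{FM}. We choose the chain so that $Y_3$ is a neighborhood of $c_{2g-1}\cup c_{2g}$. Let $Z'$ be the complement of a neighborhood of $c_1\cup\dots\cup c_{2g-2}$. It is a block that contains $c_{2g}$ but not $c_{2g-1}$, and so it overlaps $Y_3$. Since $g\geq3$, every Humphries generator is supported in $Y_3$ or in the complement of $Z'$. As $\psi$ is the identity on $Y_3$, each block $Z=\psi^kZ'$ has the following two properties:
\begin{itemize}
\item[(a)] $Z$ contains $c_{2g}$ and overlaps $Y_3$, and
\item[(b)] $G$ is generated by $\Mod(Y_3)$ and the elements supported in the complement of $Z$.
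\end{itemize}

Let $Z$ be such a block, let $h\in\Gamma_Z$, and let $f=f_0h$. Then $f\in\ncl{u,v}_G$. Now $f_0$ commutes with $\Mod(Y_3)$, and $h$ commutes with every element supported in the complement of $Z$. In $G/\ncl{f}_G$ we have $f_0=h^{-1}$, so $f_0$ is central there by (b). By Lemma~\ref{lem:reducible}, $f$ encodes $(u,v)$.

The pairs $(k,h)$ can be enumerated, and there is an algorithm to decide whether a mapping class is pseudo-Anosov \cite{BH}. It therefore suffices to show that some choice of $(k,h)$ makes $f$ pseudo-Anosov.

\p{Step 2: The choice of $k$.} Let $\bar X$ be obtained from $X$ by collapsing its boundary to a marked point. The torsion-free group $\Mod(Y_1)\times\Mod(Y_2)$ embeds in $\Mod(\bar X)$ \cite[Theorem~3.18]{FM}. So $f_0$ is a reducible element of infinite order in $\Mod(\bar X)$. The coarse stabilizer of a quasi-axis of $\psi$ in $\C(X)$ is virtually cyclic \cite[Propositions~6 and~11]{BF}, and hence it does not contain $f_0$. We can thus choose $k$ so that $Z=\psi^kZ'$ satisfies
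\[
d_X(Z,f_0Z)>2\theta.
\]
By (P1), the blocks $Z$ and $f_0Z$ overlap.

We claim that every curve $c$ in $S_g$ has nonempty projection to $Z$ or to $f_0Z$. If $\pi_X(c)$ is nonempty, then (P1) shows that $c$ crosses $\partial Z$ or $f_0\partial Z$. Otherwise $c$ lies in $Y_3$. In this case $c$ is $\partial Y_3$, or is $c_{2g}$, or crosses $c_{2g}$, and so $\pi_Z(c)$ is nonempty by (a).

\p{Step 3: The choice of $h$.} The image of $\Gamma$ in $\PSL_2(\Z)$ is a nontrivial normal subgroup, so it contains an element with positive translation length on the Farey graph. Taking a large power, we find $h\in\Gamma_Z$ with
\[
d_Z(h^{-1}f_0^{-1}Z,f_0Z)>6\theta.
\]
Let $f=f_0h$ and $Z_i=f^iZ$. Consecutive blocks in this sequence overlap, and $d_{Z_i}(Z_{i-1},Z_{i+1})>6\theta$ for all $i$.

We claim that for $i\geq1$ the block $Z_i$ overlaps $Z_0$ and $d_{Z_i}(Z_0,Z_{i-1})\leq\theta$. This is clear for $i=1$. If it holds for $i$, then $d_{Z_i}(Z_0,Z_{i+1})>5\theta$. So $Z_{i+1}$ overlaps $Z_0$ by (P1), and $d_{Z_{i+1}}(Z_0,Z_i)\leq\theta$ by (P2). This proves the claim. In particular, the $Z_i$ are distinct.

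Suppose now that $f^p$ fixes a curve $c$ for some $p>0$. By Step~2, after possibly replacing $c$ with $f^{-1}c$, we may assume that $\pi_{Z_0}(c)$ is nonempty. One of $d_{Z_0}(c,Z_{-1})$ and $d_{Z_0}(c,Z_1)$ exceeds $3\theta$. The previous paragraph applies equally to the reversed sequence, so we may assume that it is the first. Translating by $f^{pj}$ and using the claim, we obtain
\[
d_{Z_{pj}}(c,Z_0)\geq d_{Z_{pj}}(c,Z_{pj-1})-\theta>2\theta\qquad\text{for all }j\geq1.
\]
This contradicts (P3). Hence no nontrivial power of $f$ fixes a curve, and $f$ is pseudo-Anosov.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We now reduce the triviality problem of Theorem~\ref{thm:two} to normal generation. Let $\varphi$ be as in Theorem~\ref{thm:embed}. Taking $M$ trivial shows that $\varphi$ is injective. Since $F$ has trivial center, $\varphi(r)$ is not central in $B_3$ for any nontrivial $r\in F$.

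\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q=\langle x,y\mid r,s\rangle$. We can compute its abelianization, so we may assume that $Q$ is perfect. The matrix of exponent sums is then invertible over $\Z$. After Nielsen moves on the pair $(r,s)$, we may further assume that the exponent sums of $x$ in $r$ and $s$ are $1$ and $0$. Thus $u=\varphi(r)$ and $v=\varphi(s)$ have degrees $1$ and $0$.

We compute an element $f$ that encodes $(u,v)$. If $G=\Mod(S_g)$ with $g\geq3$, we take the pseudo-Anosov element from Proposition~\ref{prop:pA}. In the other cases we take the element $f_0$ from Lemma~\ref{lem:reducible}. By Theorem~\ref{thm:two}(1), it is enough to prove the following two statements.

\p{If $Q$ is nontrivial, then $\ncl{f}_G$ has infinite index.} A nontrivial perfect group is not cyclic. So $M=\ncl{r,s}_F$ contains neither $x$ nor $y$. By Theorem~\ref{thm:embed}(2), the subgroup $\ncl{u,v}_G$ has infinite index, and it contains $f$.

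\p{If $Q$ is trivial, then $\ncl{f}_G=G$.} Here $r$ and $s$ normally generate $F$, and so $u$ and $v$ normally generate $B_3$ by Theorem~\ref{thm:embed}(1). The image of $B_3$ in $G/\ncl{f}_G$ is then normally generated by two central elements, and hence is abelian. By the braid relation, $\sigma_1$ and $\sigma_2$ have the same image.

Any two adjacent Humphries generators of $\Mod(S_g)$, or adjacent standard generators of $B_n$, are simultaneously conjugate to $\sigma_1$ and $\sigma_2$. It follows that all of these generators have the same image as $\sigma_1$, so that $G/\ncl{f}_G$ is cyclic and generated by $\sigma_1$. If $G=\Mod(S_g)$ with $g\geq3$, then $G$ is perfect and we are done. In the other cases $f=u\cdot\tau v\tau^{-1}$, where the degrees of $u$ and $v$ sum to $1$. So $f$ has the same image as $\sigma_1$ in this cyclic group, which is therefore trivial.
\end{proof}

\section{Applications}\label{sec:apps}

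We finish by proving Theorem~\ref{thm:universal} and Corollary~\ref{cor:finite}. An encoding only makes the two relators central, so for the former we must deal with a central extension. We use the theorem of Baumslag--Dyer--Miller \cite{BDM} that every finitely presented group embeds in a finitely presented acyclic group.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $U=\langle x,y\mid r,s\rangle$ be the group from Theorem~\ref{thm:two}(2), and let $M=\ncl{r,s}_F$. Since $U$ is not free, we may assume that $r\neq1$. Since $U$ is not cyclic, $M$ contains neither $x$ nor $y$. Let $f$ encode $(\varphi(r),\varphi(s))$; by Proposition~\ref{prop:pA} we may take $f$ to be pseudo-Anosov when $G=\Mod(S_g)$ with $g\geq3$.

Let $\tilde U$ be the image of $F$ in $G/\ncl{f}_G$. By Theorem~\ref{thm:embed}(2), the kernel of $F\to\tilde U$ is contained in $M$. We thus have a surjection $\tilde U\to U$. Its kernel is normally generated by the images of $r$ and $s$, which are central.

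Let $H$ be finitely presented. Embed $H$ in a finitely presented acyclic group $H'$, and embed $H'$ in $U$. The preimage of $H'$ in $\tilde U$ is a central extension of an acyclic group, and so it splits. Hence $H$ embeds in $G/\ncl{f}_G$. Choosing $H$ with unsolvable word problem shows that membership in $\ncl{f}_G$ is undecidable.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Since $\Mod(S_g)$ is finitely presented, we can enumerate its normal generators. We can also enumerate the elements that fail to normally generate some finite quotient. If every pseudo-Anosov element appeared on one of these two lists, we could decide which pseudo-Anosov elements are normal generators, contrary to Theorem~\ref{thm:main}.
\end{proof}

\end{document}
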